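\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A Short Proof of the Fragility of Sequential Implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball, Fudenberg, and Morris (2026) prove that a mechanism that sequentially implements a social choice correspondence violating Bayesian monotonicity has undesirable sequential equilibria under arbitrarily small information perturbations. We give a shorter proof of their theorem at full strength. We reassign the trembles of a desirable equilibrium among the types of the perturbed game so that, conditional on the rare event in the perturbation, play has exactly its original distribution. Sequential optimality then follows by adding two inequalities. The proof does not classify histories by who has deviated, and it never computes the limiting beliefs.
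\end{abstract}

\section{Introduction}

A designer who relies on sequential equilibrium can implement social choice correspondences that cannot be implemented in Bayes--Nash equilibrium. \citet{BFM}, henceforth BFM, show that this gain depends on the exact information structure. If the correspondence is not Bayesian monotone, then any mechanism that sequentially implements it has a pure sequential equilibrium with inadmissible decisions under some arbitrarily accurate private signals about the payoff types. This paper gives a simpler, self-contained proof of that result.

We start where BFM do. The mechanism has a good sequential equilibrium, and the failure of monotonicity yields a bad Bayes--Nash equilibrium. The perturbation has two regimes. In the usual regime the signals lead the players to the bad equilibrium, and in the rare regime they lead them to the good one. Some signals are \emph{ambiguous} about the regime, and the others \emph{reveal} that it is the rare one. Most of the work lies in finding consistent off-path beliefs that support this behavior. BFM write such beliefs down, according to the set of opponents who have visibly deviated, and then show by likelihood-ratio estimates that a sequence of trembles generates them.

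Our proof replaces that analysis with an identity. Ambiguous types do not tremble at all, and revealing types tremble more, by just enough to make up for them. The usual regime is then the bad Bayes--Nash equilibrium with no trembles. The rare regime is the good equilibrium with \emph{exactly} its original trembles. A deviation is unprofitable in each regime separately, so it is unprofitable whatever weights a player puts on the two. Any limit point of the Bayesian beliefs therefore works. The argument misses only the histories that an ambiguous type reaches by her own deviation. Her opponents assign probability zero to her type at those histories, so she can reoptimize there without affecting anyone else.

Section~\ref{sec:lit} describes the earlier work on which we draw, and Section~\ref{sec:example} illustrates the reassignment of trembles. Sections~\ref{sec:setting} and~\ref{sec:perturb} give the definitions. Section~\ref{sec:fragile} states the theorem and compares the two proofs, and Section~\ref{sec:discussion} closes. The proof is in Appendix~\ref{sec:proofs}.

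\subsection{Related literature}\label{sec:lit}

Under complete information, \citet{MR} show that multi-stage mechanisms can implement rules that are not Maskin monotone. \citet{KT} and \citet{AFHKT} show that such implementation does not survive small information perturbations, following the result of \citet{CE} for undominated Nash equilibrium. The device of attributing a deviation to a rare state in which the good equilibrium is played comes from this literature, and the study of refinements in nearby games goes back to \citet{FKL}.

Under incomplete information, \citet{Jackson} proves that Bayesian monotonicity is necessary for Bayes--Nash implementation. Our first step is his argument. \citet{BS} and \citet{Baliga} give sufficient conditions for implementation in the sequential equilibrium of \citet{KW}. The theorem proved here is due to BFM, and theirs is the only earlier proof we know. From it we keep the two regimes, the ambiguous and revealing types, the plan assigned to each type, and the reoptimization after a player's own deviation. BFM also check incentives regime by regime at the initial history. Our trembles allow the same check at later histories, on and off the path.

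The remaining tools are standard, and we prove what we need of them. Recovering a behavioral strategy from its likelihoods is the idea behind the theorem of \citet{Kuhn} and the sequence form of \citet{vS}. Requiring optimality only at histories that a player's own plan allows is the weak sequential rationality of \citet{Reny}; see also \citet{Dilme}. Our backward induction is a version of the one-shot deviation principle of \citet{HJS} and \citet{Perea}.

\section{Motivating example}\label{sec:example}

Suppose that player 2's payoff type is $a$ or $b$, equally likely and independent of player 1's. In the good equilibrium, neither payoff type makes a certain first-stage move $x$. Player 1's response to $x$ is optimal only if she finds $a$ and $b$ equally likely, a belief that arises when each trembles to $x$ with probability $\delta$. In the bad equilibrium, both payoff types behave as $a$ does in the good one.

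In the usual regime, player 2 receives the ambiguous signal $(a,0)$ or $(b,0)$ according to his payoff type, and in both cases he behaves as $a$. In the rare regime his behavior should be truthful, so these two signals are sent only when his payoff type is $a$. We add the revealing signals $(a,1)$ and $(b,1)$. The rare regime is as follows.
\[
\begin{array}{l|cccc}
\text{signal} & (a,0) & (b,0) & (a,1) & (b,1)\\ \hline
\text{payoff type} & a & a & a & b\\
\text{probability given the payoff type} & 1/3 & 1/3 & 1/3 & 1\\
\text{probability of trembling to } x & 0 & 0 & 3\delta & \delta
\end{array}
\]
Because ambiguous types do not tremble, player 1 attributes $x$ to the rare regime. If both revealing types trembled with probability $\delta$, she would assign probability $1/4$ to $a$, and her response would no longer be optimal. With the trembles in the table, each payoff type plays $x$ with overall probability $\delta$, and her belief is restored. Lemma~\ref{lem:trembles} makes this correction at all histories at once.

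\section{Implementation setting}\label{sec:setting}

The model is that of BFM.

\paragraph{Environment} There are players $i=1,\dots,n$, a finite set $\Theta=\prod_i\Theta_i$ of payoff-type profiles with a full-support prior $\pi$, a finite set $A$ of decisions, and utilities $u_i\colon A\times\Theta\to\mathbb{R}$.

\paragraph{Social choices} A social choice correspondence $F$ assigns a nonempty set $F(\theta)\subseteq A$ to each $\theta$. A function $f\colon\Theta\to A$ is a \emph{selection} from $F$ if $f(\theta)\in F(\theta)$ for all $\theta$. For $f,f'\colon\Theta\to A$, write $f\succsim_{\theta_i}f'$ if
\[
\sum_{\theta_{-i}}\pi(\theta)\,u_i(f(\theta),\theta)\;\ge\;\sum_{\theta_{-i}}\pi(\theta)\,u_i(f'(\theta),\theta),
\]
and $f\succ_{\theta_i}f'$ if the inequality is strict. A \emph{deception profile} is a map $\alpha(\theta)=(\alpha_i(\theta_i))_i$ with $\alpha_i\colon\Theta_i\to\Theta_i$. Let $f_{i,\bar\theta_i}(\theta)=f(\bar\theta_i,\theta_{-i})$.

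\begin{defn}[Bayesian monotonicity]
$F$ is \emph{Bayesian monotone} if, whenever $f$ is a selection from $F$ and $\alpha$ is a deception profile for which $f\circ\alpha$ is not, there are $i$, $\bar\theta_i$, and $f'\colon\Theta\to A$ with $f'\circ\alpha\succ_{\bar\theta_i}f\circ\alpha$ and $f\succsim_{\theta_i}f'_{i,\alpha_i(\bar\theta_i)}$ for all $\theta_i$.
\end{defn}

\paragraph{Mechanisms} A \emph{multi-stage mechanism} $(\HH,\HH',g)$ is a finite tree with root $\varnothing$, nonterminal histories $\HH$, terminal histories $\HH'$, and outcome function $g\colon\HH'\to A$. At $h\in\HH$, the players simultaneously choose publicly observed moves $x_i\in M_i(h)$, which lead to the history $(h,x)$. A \emph{plan} for player $i$ is an element $m_i$ of $M_i=\prod_{h\in\HH}M_i(h)$. Let $g(m;h)$ be the decision reached from $h$ under the plan profile $m$, and let $g(m)=g(m;\varnothing)$.

A \emph{behavioral plan} $q_i$ specifies a distribution $q_i(h)\in\Delta(M_i(h))$ at each $h\in\HH$. It is \emph{totally mixed} if all these distributions have full support. Its \emph{likelihood} is defined on $\HH\cup\HH'$ by
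\[
L(q_i,\varnothing)=1,\qquad L(q_i,(h,x))=L(q_i,h)\,q_i(h)[x_i].
\]
We regard plans as degenerate behavioral plans. A plan $m_i$ \emph{allows} $h$ if $L(m_i,h)=1$; otherwise $L(m_i,h)=0$.

\paragraph{Sequential implementation} A strategy $\sigma_i$ assigns a plan $\sigma_i(\theta_i)$ to each payoff type, and $\sigma_i(\theta_i,h)$ denotes its move at $h$. A behavioral strategy assigns a behavioral plan instead. A strategy profile $\sigma$ is a \emph{Bayes--Nash equilibrium} (BNE) if $g\circ\sigma\succsim_{\theta_i}g\circ(\sigma_i',\sigma_{-i})$ for all $i$, $\theta_i$, and $\sigma_i'$. A belief system $\mu$ specifies $\mu_i(\theta_i,h)\in\Delta(\Theta_{-i})$ for all $i$, $\theta_i$, and $h\in\HH$.

\begin{defn}[Sequential equilibrium]\label{def:SE}
A pure strategy profile $\sigma$ and a belief system $\mu$ form a \emph{sequential equilibrium} if they satisfy two conditions.
\begin{enumerate}
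\item \emph{Sequential optimality}: for all $i$, $\theta_i$, and $h\in\HH$, the plan $\sigma_i(\theta_i)$ maximizes $\sum_{\theta_{-i}}\mu_i(\theta_i,h)[\theta_{-i}]\,u_i(g(m_i,\sigma_{-i}(\theta_{-i});h),\theta)$ over $m_i\in M_i$.
\item \emph{Consistency}: $(\sigma,\mu)$ is the pointwise limit of a sequence $(\sigma^k,\mu^k)$ in which $\sigma^k$ is a totally mixed behavioral strategy profile and $\mu_i^k(\theta_i,h)[\theta_{-i}]$ is proportional to $\pi(\theta)\prod_{j\ne i}L(\sigma_j^k(\theta_j),h)$.
\end{enumerate}
\end{defn}

The mechanism \emph{sequentially implements} $F$ if the maps $g\circ\sigma$ induced by its sequential equilibria are exactly the selections from $F$.

\section{Information perturbations}\label{sec:perturb}

An \emph{information structure} $(T,t^*,\hat\pi)$ consists of a finite set $T=\prod_iT_i$ of type profiles, injections $t_i^*\colon\Theta_i\to T_i$, and a prior $\hat\pi\in\Delta(\Theta\times T)$ that gives every type positive probability. Player $i$ observes only $t_i$, and utilities depend on $\theta$ as before. The unperturbed setting corresponds to the prior $(\pi\otimes t^*)(\theta,t)=\pi(\theta)\ind{t=t^*(\theta)}$.

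Strategies now assign plans to types, and beliefs $\mu_i(t_i,h)$ lie in $\Delta(\Theta\times T_{-i})$. Definition~\ref{def:SE} applies with expectations taken over $(\theta,t_{-i})$, and with $\mu_i^k(t_i,h)[\theta,t_{-i}]$ proportional to $\hat\pi(\theta,t)\prod_{j\ne i}L(\sigma_j^k(t_j),h)$.

\begin{defn}[Convergence of information structures]
A family $(T,t^*,\pi^\e)_{\e\in(0,1)}$ \emph{converges to} $\pi$ if each $\pi^\e$ has marginal $\pi$ on $\Theta$ and $\pi^\e\to\pi\otimes t^*$ in total variation as $\e\to0$.
\end{defn}

\section{Fragility of sequential implementation}\label{sec:fragile}

\begin{thm}[BFM, Theorem 1]\label{thm:main}
Suppose that $(\HH,\HH',g)$ sequentially implements $F$ under $\pi$ and that $F$ is not Bayesian monotone. Then there are information structures $(T,t^*,\pi^\e)_{\e\in(0,1)}$ converging to $\pi$, a sequential equilibrium $(\sigma^\e,\mu^\e)$ under each $\pi^\e$, and a profile $\theta\in\Theta$ such that
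\[
g\bigl(\sigma^\e(t^*(\theta))\bigr)\notin F(\theta)\qquad\text{for all }\e\in(0,1).
\]
\end{thm}

\begin{rem}[Integer games]\label{rem:integer}
BFM extend the theorem to finite-horizon mechanisms with countable move sets, on the hypothesis that sequential best responses exist. Our proof covers this extension too; see Appendix~\ref{sec:countable}. Since $A$ is finite, the hypothesis holds automatically.
\end{rem}

The proof has two lemmas. Lemma~\ref{lem:trembles} moves the trembles of the good equilibrium onto the revealing types. Lemma~\ref{lem:optimal} shows that the intended plans are then optimal everywhere, except possibly after an ambiguous type's own deviation. Backward induction supplies the remaining moves.

Several parts of BFM's argument are no longer needed. They define beliefs and verify optimality separately for histories with and without a visible deviation by an opponent, whereas Lemma~\ref{lem:optimal} treats both together. Their proof of consistency uses a calibrated tremble rate, a lemma on inference after deviations, and a further limit of likelihood ratios. Here the beliefs are limits of Bayesian beliefs by definition, and consistency needs only continuity. Finally, they add a third kind of signal to make their trembles easier to construct, whereas we use two signals for each payoff type.

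\section{Discussion}\label{sec:discussion}

The proof never uses the form of the good equilibrium's off-path beliefs. It reproduces the trembles that generate them, so correlated payoff types and deviations by several players need no separate treatment. Bayesian monotonicity enters only to produce a deception of the good equilibrium that is a BNE, and the rest of the argument applies to any such deception.

As in BFM, our perturbations can leave players unsure of their own payoff types, and signals can be correlated given the payoff-type profile. Their counterexamples show that no proof of the theorem can dispense with either feature.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Obtaining the deception profile} As $F$ is not Bayesian monotone, we can fix a selection $f$ and a deception profile $\alpha$ such that $f\circ\alpha$ is not a selection and, for all $i$, $\bar\theta_i$, and $f'$,
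\begin{equation}\label{eq:nonmono}
f\succsim_{\theta_i}f'_{i,\alpha_i(\bar\theta_i)}\ \text{ for all }\theta_i
\quad\Longrightarrow\quad
f\circ\alpha\succsim_{\bar\theta_i}f'\circ\alpha .
\end{equation}
Take a sequential equilibrium $(\hat\sigma,\hat\mu)$ with $g\circ\hat\sigma=f$, and a sequence $(\hat\sigma^k,\hat\mu^k)$ that establishes its consistency.

The profile $\beta=\hat\sigma\circ\alpha$ is a BNE under $\pi$. To see this, fix $i$ and a plan $m_i$, and let $f'(\theta)=g(m_i,\hat\sigma_{-i}(\theta_{-i}))$. Sequential optimality at $\varnothing$ gives $f\succsim_{\theta_i}f'$ for all $\theta_i$. Since $f'$ does not depend on $\theta_i$, the premise of \eqref{eq:nonmono} holds for every $\bar\theta_i$. Its conclusion says that $\bar\theta_i$ does not gain by deviating from $\beta$ to $m_i$.

\paragraph{Constructing the information structures} Let $T_i=\Theta_i\times\{0,1\}$ and $t_i^*(\theta_i)=(\theta_i,0)$. Call the types $(\theta_i,0)$ \emph{ambiguous} and the types $(\theta_i,1)$ \emph{revealing}. Each type $t_i$ has a \emph{role} $r_i(t_i)\in\Theta_i$ and an \emph{intended plan} $s_i(t_i)$, given by
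\[
r_i(\theta_i,0)=\alpha_i(\theta_i),\qquad r_i(\theta_i,1)=\theta_i,\qquad s_i(t_i)=\hat\sigma_i(r_i(t_i)).
\]
Thus $s(t^*(\theta))=\beta(\theta)$. Let $\kappa_i(\cdot\mid\theta_i)$ be the uniform distribution on the nonempty set $r_i^{-1}(\theta_i)$, and define
\begin{equation}\label{eq:prior}
\pi^\e(\theta,t)=(1-\e)\,\pi(\theta)\ind{t=t^*(\theta)}+\e\,\pi(\theta)\prod_j\kappa_j(t_j\mid\theta_j).
\end{equation}
The two terms are the usual and the rare regime. The second gives every type positive probability. The marginal of $\pi^\e$ on $\Theta$ is $\pi$, and its total variation distance from $\pi\otimes t^*$ is at most $\e$. So the family converges to $\pi$.

Fix $\e\in(0,1)$. We will construct a sequential equilibrium $(\sigma,\mu)$ under $\pi^\e$ with $g(\sigma(t^*(\theta)))=f(\alpha(\theta))$ for all $\theta$. This proves the theorem, because $f\circ\alpha$ does not depend on $\e$ and is not a selection from $F$.

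\paragraph{Constructing the trembles and beliefs}

\begin{lem}[Moving the trembles]\label{lem:trembles}
There are behavioral strategy profiles $\tau^k\to s$, defined for all large $k$, under which each ambiguous type plays her intended plan, each revealing type is totally mixed, and
\begin{equation}\label{eq:average}
\sum_{t_j}\kappa_j(t_j\mid\theta_j)\,L(\tau_j^k(t_j),h)=L(\hat\sigma_j^k(\theta_j),h)\qquad\text{for all }j,\ \theta_j,\ h.
\end{equation}
\end{lem}

\begin{proof}
Fix $j$ and $\theta_j$, and let $N=|r_j^{-1}(\theta_j)|$. The role $\theta_j$ belongs to the revealing type $(\theta_j,1)$ and to $N-1$ ambiguous types, who must all play $\hat\sigma_j(\theta_j)$. So \eqref{eq:average} holds if the revealing type has likelihood
\[
R^k(h)=N\,L(\hat\sigma_j^k(\theta_j),h)-(N-1)\,L(\hat\sigma_j(\theta_j),h).
\]
If $\hat\sigma_j(\theta_j)$ allows $h$, then $R^k(h)\to1$. If not, then $R^k(h)=N\,L(\hat\sigma_j^k(\theta_j),h)>0$. Hence $R^k>0$ on $\HH\cup\HH'$ for all large $k$. As an affine combination of likelihoods, $R^k$ inherits three properties: $R^k(\varnothing)=1$; the value $R^k(h,x)$ does not depend on $x_{-j}$; and $\sum_{x_j}R^k(h,x)=R^k(h)$. Therefore
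\[
\tau_j^k\bigl((\theta_j,1),h\bigr)[x_j]=\frac{R^k(h,x)}{R^k(h)}
\]
defines a totally mixed behavioral plan with likelihood $R^k$. If $\hat\sigma_j(\theta_j)$ allows $h$, this ratio tends to $\ind{x_j=\hat\sigma_j(\theta_j,h)}$. If not, it equals $\hat\sigma_j^k(\theta_j,h)[x_j]$, which has the same limit.
\end{proof}

Fix $i$, $t_i$, and $h\in\HH$. Under $\tau^k$, Bayes' rule gives $(\theta,t_{-i})$ the weight $\pi^\e(\theta,t)\prod_{j\ne i}L(\tau_j^k(t_j),h)$. By \eqref{eq:prior}, this weight is the sum of
\begin{align*}
w_0(\theta,t_{-i})&=(1-\e)\,\pi(\theta)\ind{t=t^*(\theta)}\prod_{j\ne i}L(\beta_j(\theta_j),h),\\
w_1^k(\theta,t_{-i})&=\e\,\pi(\theta)\,\kappa_i(t_i\mid\theta_i)\prod_{j\ne i}\kappa_j(t_j\mid\theta_j)\,L(\tau_j^k(t_j),h).
\end{align*}
The first expression uses the fact that ambiguous types do not tremble. Summing the second over $t_{-i}$ and applying \eqref{eq:average} gives the key identity
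\begin{equation}\label{eq:key}
\begin{aligned}
\sum_{t_{-i}}w_1^k(\theta,t_{-i})
&=\e\,\kappa_i(t_i\mid\theta_i)\,\pi(\theta)\prod_{j\ne i}L(\hat\sigma_j^k(\theta_j),h)\\
&=c^k\,\ind{\theta_i=r_i(t_i)}\;\hat\mu_i^k(r_i(t_i),h)[\theta_{-i}],
\end{aligned}
\end{equation}
where $c^k>0$ is the total mass of $w_1^k$. The total mass $W^k$ of $w_0+w_1^k$ is at least $c^k$, so the Bayesian belief $\mu_i^k(t_i,h)=(w_0+w_1^k)/W^k$ is well defined. By compactness, pass to a subsequence along which all these beliefs converge, and call the limit $\mu$.

\paragraph{Optimality of the intended plans} The continuation payoff from a plan $m_i$ against the intended plans is
\[
V(m_i\mid t_i,h)=\sum_{\theta,t_{-i}}\mu_i(t_i,h)[\theta,t_{-i}]\;u_i\bigl(g(m_i,s_{-i}(t_{-i});h),\theta\bigr).
\]

\begin{lem}[Optimality regime by regime]\label{lem:optimal}
If $t_i$ is revealing, or if $s_i(t_i)$ allows $h$, then $s_i(t_i)$ maximizes $V(\cdot\mid t_i,h)$.
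\end{lem}

\begin{proof}
Fix a plan $m_i$, and denote the gain from switching to it at $h$ by
\[
D(\theta,t_{-i})=u_i\bigl(g(m_i,s_{-i}(t_{-i});h),\theta\bigr)-u_i\bigl(g(s(t);h),\theta\bigr).
\]
All sums below are over $(\theta,t_{-i})$.

In the usual regime, $\sum w_0D\le0$. Indeed, if $t_i$ is revealing, then $w_0=0$. Otherwise $t_i=(\theta_i,0)$, and $s_i(t_i)=\beta_i(\theta_i)$ allows $h$. Consider the plan that follows $m_i$ at $h$ and its successors and follows $\beta_i(\theta_i)$ elsewhere. Against $\beta_{-i}(\theta_{-i})$, this plan and $\beta_i(\theta_i)$ both reach $h$ if $\prod_{j\ne i}L(\beta_j(\theta_j),h)=1$, and otherwise they yield the same decision. So $\sum w_0D$ is a positive multiple of the gain to $\theta_i$ from deviating to this plan in the BNE $\beta$.

In the rare regime, $w_1^k(\theta,t_{-i})>0$ implies $r(t)=\theta$, and hence $s(t)=\hat\sigma(\theta)$. By \eqref{eq:key}, $\sum w_1^kD=c^k\gamma^k$, where $\gamma^k$ is the expected gain in the unperturbed game to payoff type $r_i(t_i)$ from switching to $m_i$ at $h$, against $\hat\sigma_{-i}$ and under the belief $\hat\mu_i^k(r_i(t_i),h)$. Since $\hat\mu^k\to\hat\mu$ and $(\hat\sigma,\hat\mu)$ is sequentially optimal, $\lim_k\gamma^k\le0$.

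Adding the two regimes,
\[
V(m_i\mid t_i,h)-V(s_i(t_i)\mid t_i,h)=\lim_k\frac{\sum w_0D+c^k\gamma^k}{W^k}\le\lim_k\max\{\gamma^k,0\}=0.\qedhere
\]
\end{proof}

\paragraph{Constructing the equilibrium strategies} For each $i$, $t_i$, and $h\in\HH$, choose a maximizer $m^{t_i,h}$ of $V(\cdot\mid t_i,h)$, taking $s_i(t_i)$ whenever it is one. Let $\sigma_i(t_i,h)=m^{t_i,h}(h)$. Lemma~\ref{lem:optimal} gives
\begin{equation}\label{eq:agree}
\sigma_i(t_i,h)=s_i(t_i,h)\quad\text{if $t_i$ is revealing or $s_i(t_i)$ allows $h$.}
\end{equation}
A plan that allows $h$ also allows every history to which it can lead from $h$. So $\sigma_i(t_i)$ and $s_i(t_i)$ allow the same histories, and from any such history they make the same moves, whatever the opponents do. In particular, $g(\sigma(t^*(\theta)))=g(\beta(\theta))=f(\alpha(\theta))$, as required.

\paragraph{Sequential optimality} Fix $i$ and $t_i$. The belief $\mu_i(t_i,h)$ gives positive probability to an opponent's ambiguous type $t_j$ only if $s_j(t_j)$ allows $h$, because otherwise that type has weight zero for every $k$. By \eqref{eq:agree}, $V(\cdot\mid t_i,h)$ is therefore also the continuation payoff against $\sigma_{-i}$. We show by backward induction on $h$ that $\sigma_i(t_i)$ maximizes it.

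For $(h,x)\in\HH$, Bayes' rule gives
\[
\mu_i^k(t_i,h)[\theta,t_{-i}]\prod_{j\ne i}\tau_j^k(t_j,h)[x_j]=p^k(x)\,\mu_i^k(t_i,(h,x))[\theta,t_{-i}],
\]
where $p^k(x)$ is the sum of the left side over $(\theta,t_{-i})$. In the limit, the product becomes $\ind{s_{-i}(t_{-i},h)=x_{-i}}$, and $p^k(x)$ tends to some $p(x)\ge0$. Hence any two plans $m_i$ and $m_i'$ that make the same move $x_i$ at $h$ satisfy
\[
V(m_i\mid t_i,h)-V(m_i'\mid t_i,h)=\sum_{x_{-i}:\,(h,x)\in\HH}p(x)\bigl[V(m_i\mid t_i,(h,x))-V(m_i'\mid t_i,(h,x))\bigr],
\]
since terminal successors contribute nothing to the difference. Take $m_i=\sigma_i(t_i)$ and $m_i'=m^{t_i,h}$. Each bracket is nonnegative by the induction hypothesis, so $\sigma_i(t_i)$ is a maximizer at $h$.

\paragraph{Consistency} Let each revealing type play as in $\tau^k$. Let each ambiguous type $t_j$, at every history, follow $\sigma_j(t_j)$ with probability $1-\lambda$ and a fixed totally mixed behavioral plan with probability $\lambda$. This profile is totally mixed for $\lambda\in(0,1)$. At $\lambda=0$ it has the same likelihoods as $\tau^k$, so its Bayesian beliefs are $\mu^k$. These beliefs are continuous in $\lambda$ at $0$, because the denominators $W^k$ are positive. Choose $\lambda=\lambda^k\in(0,1/k)$ so that they are all within $1/k$ of $\mu^k$. The resulting beliefs converge to $\mu$. The resulting strategies converge to $\sigma$, since $\tau^k\to s$ and $\sigma=s$ for revealing types. Thus $(\sigma,\mu)$ is a sequential equilibrium. \qed

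\subsection{Proof of Remark~\ref{rem:integer}}\label{sec:countable}

Suppose that each $M_i(h)$ is countable and that there are at most $K$ stages, so that $\HH$ is countable. Finiteness of the mechanism was used in four places.

First, Lemma~\ref{lem:trembles} needs $R^k>0$ at all histories simultaneously. Choose $\eta\in(0,1)$ such that $(1-\eta)^K>1-1/N$ for each of the finitely many values of $N$. Whenever $\hat\sigma_j^k(\theta_j,h)$ puts probability less than $1-\eta$ on the move $\hat\sigma_j(\theta_j,h)$, replace it by the mixture that puts weight $1-\eta$ on that move and weight $\eta$ on $\hat\sigma_j^k(\theta_j,h)$. The strategies remain totally mixed. At each history the replacement occurs for only finitely many $k$, and each history has finitely many predecessors, so the limiting strategies and beliefs are unchanged. Every history allowed by $\hat\sigma_j(\theta_j)$ now has likelihood at least $(1-\eta)^K$, and so $R^k>0$ everywhere.

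Second, the subsequence along which $\mu^k$ converges pointwise is obtained by a diagonal argument.

Third, the maximizers $m^{t_i,h}$ must exist. The value $V(m_i\mid t_i,h)$ depends on $m_i$ only through the map $t_{-i}\mapsto g(m_i,s_{-i}(t_{-i});h)$, and there are finitely many maps from $T_{-i}$ to $A$. So the maximum is attained. The backward induction runs over at most $K$ stages, and each of its sums has finitely many nonzero terms.

Fourth, in the proof of consistency, enumerate $\HH$ and choose $\lambda^k\in(0,1/k)$ so that the beliefs are within $1/k$ of $\mu^k$ at the first $k$ histories. This gives pointwise convergence. \qed

\end{document}
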